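\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\NS}{\mathrm{NS}}

\title{On deformations of singular Lagrangian subvarieties\\ of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Voisin says that a smooth Lagrangian subvariety of a hyper-K\"ahler manifold deforms along its whole Hodge locus. We show that this is false for singular irreducible Lagrangian subvarieties, even if they are only asked to deform as cycles. In every even dimension at least $4$, we construct one whose class stays algebraic along the Hodge locus but has no effective multiple at a very general point. In dimension $4$, the subvariety has only three singular points, and its class even ceases to be pseudoeffective. We also give a counterexample in the Hilbert square of a $K3$ surface.
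\end{abstract}

\section{Introduction}

In~\cite{Voisin}, Voisin determines the deformations of a hyper-K\"ahler manifold that preserve a given smooth Lagrangian subvariety. The answer depends only on Hodge theory.

Let $X$ be a complex projective hyper-K\"ahler manifold of dimension $2n$, with symplectic form $\sigma$. An irreducible subvariety $\Lambda\subset X$ of dimension $n$ is \emph{Lagrangian} if $\sigma$ pulls back to zero on a desingularization $\tilde\Lambda$ of $\Lambda$. For $t$ in the local deformation space $\mathrm{Def}(X)$, we identify the cohomology of $X_t$ with that of $X$, and we denote by $\sigma_t$ the symplectic form of $X_t$. The \emph{Hodge locus} of $\Lambda$ is
\[
\Hdg(\Lambda)=\bigl\{t\in \mathrm{Def}(X) : [\sigma_t]\in\ker\bigl(H^2(X,\C)\to H^2(\tilde\Lambda,\C)\bigr)\bigr\}.
\]

\begin{thm}[Voisin~\cite{Voisin}]\label{ThmVoisin}
Assume that $\Lambda$ is smooth. For $t$ close to $0$, the subvariety $\Lambda$ deforms to $X_t$ if and only if $t\in\Hdg(\Lambda)$, and this holds if and only if $[\Lambda]$ is a Hodge class on $X_t$.
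\end{thm}

Lehn~\cite{Lehn} extends this theorem to Lagrangian subvarieties with simple normal crossings. Deformation theorems along Hodge loci are also known for prime exceptional divisors~\cite{Markman}, and for suitable rational curves and the uniruled subvarieties that they sweep out~\cite{AmerikVerbitsky, CMP}.

When $n=1$, the singularities play no role. Indeed, an irreducible curve $\Lambda$ on a $K3$ surface satisfies $H^1(\mathcal O(\Lambda))=0$, so it deforms whenever its line bundle does. This leads to the following question, which to our knowledge was open.

\begin{qst}\label{Question}
Does every irreducible Lagrangian subvariety $\Lambda\subset X$ deform along $\Hdg(\Lambda)$, at least as an effective cycle? Does some positive multiple of $\Lambda$ do so?
\end{qst}

Our first result answers both parts in the negative, for every $n\geq 2$.

\begin{thm}\label{ThmKummer}
For every $n\geq 2$, there are a projective generalized Kummer variety $X$ of dimension $2n$ and an irreducible Lagrangian subvariety $\Lambda\subset X$ such that:\\
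(i) $\Hdg(\Lambda)$ is smooth of dimension $3$, and $[\Lambda]$ is an algebraic class on $X_t$ for every $t\in\Hdg(\Lambda)$;\\
(ii) for very general $t\in \Hdg(\Lambda)$, no positive multiple of $[\Lambda]$ is the class of an effective cycle on $X_t$.
\end{thm}

One might hope that this only happens for bad singularities, or at points where the Picard number jumps. Our second result shows that this is not so. The \emph{open Whitney umbrella} (see~\cite{Givental}) is the germ at the origin of the image of the map $(s,w)\mapsto (s^2,s^3,w,sw)$. A homology class is \emph{pseudoeffective} if it is a limit of classes of effective cycles with real coefficients.

\begin{thm}\label{ThmFourfold}
For $n=2$, the pair $(X,\Lambda)$ in Theorem~\ref{ThmKummer} can be chosen such that:\\
(i) $\Lambda$ is the image of a $\PP^1$-bundle over a curve of genus $2$ under an injective morphism, and it is smooth except for three open Whitney umbrellas;\\
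(ii) $X$ has Picard number $2$, as does $X_t$ for very general $t\in\Hdg(\Lambda)$;\\
(iii) for very general $t\in\Hdg(\Lambda)$, the class $[\Lambda]$ is not pseudoeffective on $X_t$.
\end{thm}

In particular, in a family of hyper-K\"ahler fourfolds, the pseudoeffective cone of surfaces can jump while the Picard lattice stays the same. Our last result shows that the first part of Question~\ref{Question} also fails in the other known deformation type of dimension $4$.

\begin{thm}\label{ThmK3}
There are a family $S_t$ of projective $K3$ surfaces over a disc and an irreducible Lagrangian surface $\Lambda\subset S_0^{[2]}$ such that:\\
(i) the family $S_t^{[2]}$ lies in $\Hdg(\Lambda)$, and $[\Lambda]$ is an algebraic class on every $S_t^{[2]}$;\\
(ii) $\Lambda$ is not a limit of effective cycles on $S_t^{[2]}$ with $t\neq 0$ and $t\to 0$.
\end{thm}

The subvarieties in Theorem~\ref{ThmKummer} are unions of fibers of the Hilbert--Chow morphism over a curve. Lagrangian subvarieties of this kind appear in the work of Grojnowski and Nakajima (see~\cite{Nakajima}). In a generalized Kummer variety, the fibers over the torsion points are themselves Lagrangian; in dimension $4$ they are studied by Hassett and Tschinkel~\cite{HassettTschinkel}. Because of these fibers, the homology class of $\Lambda$ records which torsion points lie on the curve. We choose the curve so that these incidences cannot be preserved when the abelian surface moves.

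Section~\ref{SecKummer} reduces the problem to one about curves on a blown-up abelian surface, and Section~\ref{SecTheta} constructs the curves we need. Theorems~\ref{ThmKummer} and~\ref{ThmFourfold} are proved in Section~\ref{SecProofs}, and Theorem~\ref{ThmK3} in Section~\ref{SecK3}.

\section{Contracted cycles on generalized Kummer varieties}\label{SecKummer}

Let $H_k\subset(\C^2)^{[k]}$ be the smooth variety of subschemes of length $k$ with barycenter $0$, so that $(\C^2)^{[k]}=\C^2\times H_k$. Let $V_k\subset H_k$ be the set of subschemes supported at $0$. We use the following two results.

\begin{thm}[Brian\c con~\cite{Briancon}, Ellingsrud--Str\o mme~\cite{EllingsrudStromme}]\label{ThmPunctual}
(i) $V_k$ is irreducible of dimension $k-1$, and its general point is a subscheme of a smooth curve.\\
(ii) The self-intersection number of $V_k$ in $H_k$ is $(-1)^{k-1}k$.
\end{thm}

Fix $n\geq 2$ and put $N=n+1$. Let $A$ be an abelian surface. The generalized Kummer variety $X=K_n(A)$ is the fiber over $0$ of the sum map $A^{[N]}\to A$. Let $\rho:X\to\bar X\subset \mathrm{Sym}^NA$ be the Hilbert--Chow morphism and let $E$ be its exceptional divisor. The divisor $-E$ is $\rho$-ample. By~\cite{Beauville}, $X$ is hyper-K\"ahler and
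\[
H^2(X,\C)=H^2(A,\C)\oplus\C[E].
\]
Here $x\in H^2(A,\C)$ corresponds to the pullback of the class on $\mathrm{Sym}^NA$ given by $\sum_i\mathrm{pr}_i^*x$. We denote by $h$ the pullback to $X$ of an ample class on $\bar X$.

The fiber of $\rho$ over a cycle supported at $\ell$ points is irreducible of dimension $N-\ell$. We need the cases $\ell=1$ and $\ell=2$. Linear coordinates on $A$ give the following descriptions in the analytic topology.
\begin{itemize}
\item For $\tau\in A[N]$, let $W_\tau$ be the fiber over $N\{\tau\}$. It has a neighborhood isomorphic to a neighborhood of $V_N$ in $H_N$. In particular, $W_\tau^2\neq 0$.
\item For $1\leq i\leq N/2$, let $B_i\subset \bar X$ be the smooth surface of cycles $i\{a\}+(N-i)\{b\}$ with $a\neq b$. Its boundary consists of points $N\{\tau\}$. Near a fiber over $B_i$, the pair $(X,\rho^{-1}(B_i))$ is isomorphic to
\begin{equation}\label{LocalModel}
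(\C^2\times H_i\times H_{N-i},\ \C^2\times V_i\times V_{N-i}),
\end{equation}
where $\C^2$ is a chart of $B_i$.
\end{itemize}

\subsection{A correspondence}

Let $j:A\to\bar X$ be the injective morphism $a\mapsto n\{a\}+\{-na\}$. It maps $A^\circ=A\setminus A[N]$ onto $B_1$. For an irreducible curve $\Gamma\subset A$, define
\[
\Lambda_\Gamma=\overline{\rho^{-1}\bigl(j(\Gamma\cap A^\circ)\bigr)}\subset X.
\]
This is an irreducible subvariety of dimension $n$.

Let $\tilde A$ be the blow-up of $A$ at $A[N]$, with exceptional curves $e_\tau$. Let $P\subset\tilde A\times X$ be the closure of the set of pairs $(a,\xi)$ with $a\in A^\circ$ and $\rho(\xi)=j(a)$. It is irreducible of dimension $n+1$. With the projections $\pi:P\to \tilde A$ and $\nu:P\to X$, we define
\[
\Phi:H^2(\tilde A,\mathbb R)\to H_{2n}(X,\mathbb R),\qquad \Phi(\beta)=\nu_*(\pi^*\beta\cap[P]).
\]

\begin{lmm}\label{LemmaPhi}
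(i) If $\tilde\Gamma\subset\tilde A$ is the strict transform of $\Gamma$, then $\Phi(\tilde\Gamma)=[\Lambda_\Gamma]$.\\
(ii) $\Phi(e_\tau)$ is a positive multiple of $[W_\tau]$.\\
(iii) If $A$ has Picard number $1$, then $\Phi$ is injective on $\NS(\tilde A)_{\mathbb R}$.\\
(iv) $\Phi$ is locally constant when $A$ varies in a family.
\end{lmm}

\begin{proof}
Near $e_\tau\times W_\tau$, the variety $P$ is identified with the closure in $\mathrm{Bl}_0\C^2\times H_N$ of the set of pairs $(u,\xi)$ such that $u\neq 0$ and $\xi$ has cycle $n\{u\}+\{-nu\}$. This model is invariant under $\mathrm{GL}_2(\C)$, which acts transitively on the exceptional curve. So the fibers of $\pi$ over the points of $e_\tau$ are all isomorphic. As $\pi^{-1}(e_\tau)$ has dimension $n$, every fiber of $\pi$ has dimension $n-1$.

(i) By what precedes, every component of the Cartier divisor $\pi^*\tilde\Gamma$ dominates $\tilde\Gamma$. By~(\ref{LocalModel}), there is only one component and it has multiplicity $1$. It is mapped birationally onto $\Lambda_\Gamma$ by $\nu$.

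(ii) The class $\Phi(e_\tau)$ is represented by an effective cycle supported on $W_\tau$, so it is enough to check that $W_\tau\subset\nu(P)$. A general point of $V_N$ is the divisor $N\{0\}$ on a germ of smooth curve. It is the limit of divisors $n\{u\}+\{v\}$ on this curve with $u\neq v$, hence also of their translates with barycenter $0$. These translates lie in $\nu(P)$.

(iii) Let $\Gamma\subset A$ be an irreducible curve disjoint from $A[N]$. The classes of $\tilde\Gamma$ and of the $e_\tau$ form a basis of $\NS(\tilde A)_{\mathbb R}$. The subvarieties $\Lambda_\Gamma$ and $W_\tau$ are pairwise disjoint, $W_\tau^2\neq 0$, and $[\Lambda_\Gamma]\neq 0$. Hence their classes are linearly independent.

(iv) The construction of $P$ can be done in a family. The local model above does not depend on $A$, so taking the closure commutes with passing to a fiber. Thus the varieties $P$ form an analytic family of cycles, and their class is locally constant.
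\end{proof}

\begin{prop}\label{PropEffective}
Assume that $A$ has Picard number $1$, and let $\beta\in\NS(\tilde A)$. If a positive multiple of $\Phi(\beta)$ is the class of an effective cycle, then a positive multiple of $\beta$ is the class of an effective divisor.
\end{prop}

\begin{proof}
Let $Z$ be an effective cycle of class $m\Phi(\beta)$, with $m>0$. The class $\nu^*h$ is pulled back from the surface $\tilde A$, so $h^2\cap [Z]=0$. Since $h$ is the pullback of an ample class, $\rho$ maps each component of $Z$ to a point or a curve. The fibers of $\rho$ on such a component have dimension at least $n-1=N-2$. So the component is either some $W_\tau$, or the closure of the preimage of a curve in some $B_i$. In the second case, we say that it has type $i$.

Let us show that no component has type $i\geq 2$. Let $D$ be a general hyperplane section of the closure of $B_i$. It is a complete curve contained in $B_i$. The $n$-dimensional cycle $D'=\rho^{-1}(D)_{\mathrm{red}}$ is disjoint from $\nu(P)$, so $D'\cdot Z=0$.

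On the other hand, $D'$ only meets the components of $Z$ of type $i$. The image of such a component meets $D$ transversally, in at least one point. By~(\ref{LocalModel}) and Theorem~\ref{ThmPunctual}~(ii), each of these points contributes $(-1)^Ni(N-i)$ to the intersection number with $D'$. All contributions have the same sign, so there is no component of type $i$.

Therefore $Z$ is a sum of subvarieties $\Lambda_\Gamma$ and $W_\tau$. By Lemma~\ref{LemmaPhi}~(i) and (ii), we have $[Z]=\Phi(\beta')$ for an effective $\mathbb Q$-divisor $\beta'$. By Lemma~\ref{LemmaPhi}~(iii), $\beta'$ has class $m\beta$.
\end{proof}

\subsection{The case of fourfolds}\label{SecBundle}

For $n=2$, we can replace $P$ by a $\PP^1$-bundle. The scheme-theoretic preimage of the diagonal under $a\mapsto(a,-2a)$ is $A[3]$. Hence this map induces a morphism $\tilde A\to A^{[2]}$, and a point of $\tilde A$ over $a$ defines a subscheme $\eta\subset A$ of length $2$ containing $a$.

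The subscheme $\eta$ is a local complete intersection, so the spaces $I_\eta/\mathfrak m_aI_\eta$ form a vector bundle of rank $2$ on $\tilde A$. A line in $I_\eta/\mathfrak m_aI_\eta$ defines an ideal of colength $3$ with cycle $2\{a\}+\{-2a\}$. The resulting $\PP^1$-bundle over $\tilde A$ maps birationally onto $P$, so it defines the same map $\Phi$. When $n=2$, we denote this bundle by $P$. We have $\nu(P)=E$.

The next statement says that certain contracted pseudoeffective classes come from contracted subvarieties. Questions of this type are raised in~\cite{DJV}.

\begin{prop}\label{PropPsef}
Assume that $n=2$ and that $A$ has Picard number $1$. Let $\beta\in \NS(\tilde A)$. If $\Phi(\beta)$ is pseudoeffective, then so is $\beta$.
\end{prop}

\begin{proof}
Write $\Phi(\beta)=\lim_k([Z_k']+[Z_k''])$, where $Z_k'$ and $Z_k''$ are effective real cycles, $Z_k'$ is supported on $E$, and $Z_k''$ has no component in $E$. Since $h$ is nef and $h^2\cdot\Phi(\beta)=0$, the numbers $h^2\cdot Z_k''$ tend to $0$.

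Choose $\varepsilon>0$ such that $L=h-\varepsilon E$ is ample. The cycle $E\cdot Z_k''$ is effective, so
\[
L^2\cdot Z_k''\leq L\cdot h\cdot Z_k''\leq h^2\cdot Z_k''.
\]
Thus the volume of $Z_k''$ tends to $0$, and so does its class. It follows that $\Phi(\beta)=\lim_k\nu_*\beta_k$ for some effective real divisor classes $\beta_k$ on $P$.

The map $\nu_*$ is injective on $\NS(P)_{\mathbb R}$. Indeed, $\nu^*h^2$ is a positive multiple of the class of a fiber of $\pi$. So a class in the kernel is pulled back from $\tilde A$, and it vanishes by Lemma~\ref{LemmaPhi}~(iii). Hence $\beta_k$ tends to $\pi^*\beta$. Intersecting with an ample divisor on $P$ and pushing forward to $\tilde A$, we find that $\beta$ is pseudoeffective.
\end{proof}

\section{Theta divisors through three torsion points}\label{SecTheta}

\subsection{A criterion for pseudoeffectivity}

\begin{lmm}\label{LemmaThreePoints}
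Let $(A,\Theta)$ be a principally polarized abelian surface of Picard number $1$, and let $\theta=[\Theta]$. Let $a_1,a_2,a_3\in A$ be distinct points with $2(a_1-a_2)\neq 0$. Let $e_1,e_2,e_3$ be the exceptional curves of their blow-up. If the class
\[
\gamma=\theta-e_1-e_2-e_3
\]
is pseudoeffective, then some translate of $\Theta$ contains $a_1$, $a_2$ and $a_3$.
\end{lmm}

\begin{proof}
Assume that no translate contains the three points. The curve $\Theta$ is smooth and $\Theta-\Theta=A$, so any two of the points lie on a translate. Hence, for $\{i,j,k\}=\{1,2,3\}$, the class $f_k=\theta-e_i-e_j$ is represented by an irreducible curve. It has square $0$, so it is nef. Moreover,
\[
\gamma\cdot f_k=0\qquad\text{and}\qquad(f_1+f_2+f_3)^2=6.
\]

Consider the Zariski decomposition of $\gamma$. Its positive part and all components of its negative part are orthogonal to the three classes $f_k$. By the Hodge index theorem, the positive part is zero. The orthogonal complement of $f_1,f_2,f_3$ in the N\'eron--Severi group is $\mathbb Z\gamma$. So there is an irreducible curve $\Gamma$ of class $m\gamma$ with $m\geq 1$.

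Since $A$ is simple, $\Gamma$ has geometric genus at least $2$. The adjunction formula gives $2p_a(\Gamma)-2=m(3-m)$. Hence $m\leq 2$ and $\Gamma$ is smooth of genus $2$. The case $m=1$ is excluded by our assumption, so $m=2$.

Up to translation, the map $\Gamma\to A$ extends to an isogeny $\psi:J(\Gamma)\to A$. The surface $J(\Gamma)$ has Picard number $1$ and $\psi^*\theta\cdot\Gamma=4$, so $\psi^*\theta=2[\Gamma]$. Therefore $\ker\psi\subset J(\Gamma)[2]$.

The map $\Gamma\to A$ is an immersion and $\Gamma\cdot e_i=2$, so $a_i$ has two distinct preimages $y_i,y_i'\in\Gamma$. They satisfy $2y_i\sim 2y_i'$, so they are Weierstrass points. Then $2y_1\sim 2y_2$, which gives $2(a_1-a_2)=0$. This is a contradiction.
\end{proof}

\subsection{Special curves of genus \texorpdfstring{$2$}{2}}

Let $T_N\subset\mathcal M_{2,3}$ be the locus of pointed curves $(C,x_1,x_2,x_3)$ such that $Nx_1\sim Nx_2\sim Nx_3$ and $2x_1\not\sim 2x_2$.

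\begin{lmm}\label{LemmaExistence}
(i) For every $N\geq 3$, there is a point of $T_N$ at which $T_N$ has dimension at most $2$.\\
(ii) For $N=3$, this point can be chosen such that $J(C)$ has Picard number $1$ and such that $x_1,x_2,x_3$ are the only points $x\in C$ with $3x\sim 3x_1$.
\end{lmm}

\begin{proof}
\emph{The case $N=3$.} For a point of $T_3$, the linear system $|3x_1|$ is a pencil without base point. It defines a triple cover of $\PP^1$ that is totally ramified at $x_1,x_2,x_3$. The ramification divisor has degree $8$, so there are at most five branch points. Hence $\dim T_3\leq 2$.

Conversely, let $C_\epsilon$ be the triple cover branched at $0,1,\infty,s,s+\epsilon$ with monodromies
\[
(123),\ (123),\ (123),\ (12),\ (12).
\]
It has genus $2$ and exactly three points of total ramification, so it gives a point of $T_3$. It remains to find $s$ and $\epsilon$ such that $J(C_\epsilon)$ has Picard number $1$.

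As $\epsilon\to 0$, the curve $C_\epsilon$ tends to the elliptic curve $w^3=u(u-1)$ with two points $y$ and $\zeta y$ over $s$ identified. Here $\zeta$ is an automorphism of order $3$ fixing the origin. Choose $s$ such that $y-\zeta y$ is not torsion. By~\cite[Chapter III]{Fay}, in a suitable basis the period matrix $(\tau_{ij})$ of $C_\epsilon$ behaves as follows: $\mathrm{Im}\,\tau_{22}$ tends to infinity, $\tau_{11}$ tends to the period of the elliptic curve, and $\tau_{12}$ tends to a lift of $y-\zeta y$.

If the Picard number is at least $2$, the period matrix satisfies a Humbert relation
\[
c_1\tau_{11}+c_2\tau_{12}+c_3\tau_{22}+c_4(\tau_{11}\tau_{22}-\tau_{12}^2)+c_5=0,
\]
with integers $c_i$ not all zero (see~\cite[Chapter IX]{vanderGeer}). If this happened for all $\epsilon$, then by countability one such relation would hold identically. Dividing by $\tau_{22}$ and passing to the limit gives $c_3=c_4=0$, because the limit of $\tau_{11}$ is not real. Then $c_2=0$ because $y-\zeta y$ is not torsion, and finally $c_1=c_5=0$. This is a contradiction.

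\emph{The case $N\geq 4$.} For $k=1,2$, let $z_k$ be the point of the upper half-plane such that the triangle with vertices $0,1,z_k$ has angle $\pi/N$ at $0$ and angle $k\pi/N$ at $1$. Let $C_0$ be the nodal curve of genus $2$ obtained from $\PP^1$ by identifying $z_k$ with $\bar z_k$ for $k=1,2$. Mark the points $x_1=0$, $x_2=\infty$ and $x_3=1$.

The ratios $z_k/\bar z_k$ and $(z_k-1)/(\bar z_k-1)$ are $N$-th roots of unity, and the first one is primitive. Hence the functions $u^N$ and $(u-1)^N$ descend to $C_0$, while $u^2$ does not. So the conditions defining $T_N$ hold in $\mathrm{Pic}^0(C_0)$.

The versal deformation space of this pointed curve is smooth of dimension $6$. Let $T$ be the germ defined by $N(x_1-x_2)=N(x_3-x_2)=0$ in the relative generalized Jacobian. It is cut out by four equations.

A nearby curve with two nodes is given by two pairs of points $(z,z')$ of $\PP^1$. If it lies in $T$, the ratios $z/z'$ and $(z-1)/(z'-1)$ are $N$-th roots of unity, so they are the same as for $C_0$. These two ratios determine the pair $(z,z')$. Thus $T$ meets the intersection of the two boundary hypersurfaces only at the origin.

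It follows that $T$ has pure dimension $2$ and that no component of $T$ lies in the boundary. A point of $T$ close to the origin and outside the boundary has the required properties.
\end{proof}

\section{The counterexamples of generalized Kummer type}\label{SecProofs}

Let $(C,x_1,x_2,x_3)\in T_N$ be given by Lemma~\ref{LemmaExistence}. Embed $C$ in $A=J(C)$ by $x\mapsto x-x_2$, and let $a_i\in A[N]$ be the image of $x_i$. We take
\[
X=K_n(A),\qquad \Lambda=\Lambda_C.
\]
The strict transform $\tilde C\subset\tilde A$ has class
\[
\beta=\theta-\sum_{\tau\in C\cap A[N]}e_\tau,
\]
where $\theta=[C]$. By Lemma~\ref{LemmaPhi}, we have $[\Lambda]=\Phi(\beta)$.

\subsection{Proof of Theorem~\ref{ThmKummer}}

The morphism $\tilde\Lambda\to\bar X$ factors through $C$, and a class $x\in H^2(A,\C)\subset H^2(X,\C)$ restricts to the pullback of $(n+n^2)\,x|_C$. The class $[E]$ is nonzero on the general fiber of $\tilde\Lambda\to C$. Hence
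\[
\ker\bigl(H^2(X,\C)\to H^2(\tilde\Lambda,\C)\bigr)=\theta^\perp\subset H^2(A,\C).
\]
This space contains $[\sigma]$, so $\Lambda$ is Lagrangian.

By the local Torelli theorem, $\Hdg(\Lambda)$ is the base $U$ of the local universal deformation $(A_t,\Theta_t)$ of the principally polarized surface $(A,C)$, and $X_t=K_n(A_t)$. We take $U$ to be a small ball. The class $\beta$ is a divisor class on every $\tilde A_t$. By Lemma~\ref{LemmaPhi}~(iv), the class $[\Lambda]=\Phi(\beta)$ is algebraic on every $X_t$. This proves (i).

The points $a_i$ extend to torsion sections $a_i(t)$.

\begin{lmm}\label{LemmaGeneral}
For general $t\in U$, no translate of $\Theta_t$ contains $a_1(t)$, $a_2(t)$ and $a_3(t)$.
\end{lmm}

\begin{proof}
The pairs $(t,a)$ such that $\Theta_t+a$ contains the three points form an analytic space that is proper over $U$. Its fiber over $0$ is the single point $a=0$, because two distinct translates of $C$ meet in at most two points.

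Suppose that this space maps onto $U$. For $t$ close to $0$, the curve $\Theta_t+a$ with its three marked points is then a point of $T_N$ close to $(C,x_1,x_2,x_3)$. These curves fill a neighborhood of $C$ in $\mathcal M_2$, which has dimension $3$. This contradicts Lemma~\ref{LemmaExistence}~(i).
\end{proof}

Let $t\in U$ be very general. Then $A_t$ has Picard number $1$. The pushforward of $\beta$ to the blow-up of $A_t$ at the three points $a_i(t)$ is $\theta-e_1-e_2-e_3$. By Lemmas~\ref{LemmaThreePoints} and~\ref{LemmaGeneral}, this class is not pseudoeffective. Hence
\begin{equation}\label{NotPsef}
\beta\text{ is not pseudoeffective on }\tilde A_t.
\end{equation}
Statement (ii) now follows from Proposition~\ref{PropEffective}.\qed

\subsection{Proof of Theorem~\ref{ThmFourfold}}

Let $n=2$ and choose $C$ as in Lemma~\ref{LemmaExistence}~(ii). The Picard number of $K_2(A_t)$ exceeds that of $A_t$ by one, which gives (ii). Statement (iii) follows from~(\ref{NotPsef}) and Proposition~\ref{PropPsef}.

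Let us prove (i). With the notation of Section~\ref{SecBundle}, $\Lambda$ is the image under $\nu$ of the $\PP^1$-bundle $\pi^{-1}(\tilde C)$. A subscheme $\xi\in\Lambda$ determines its multiple point $a$, hence a point of $\tilde C\cong C$, hence the subscheme $\eta$. So $\nu$ is injective on $\pi^{-1}(\tilde C)$. By~(\ref{LocalModel}), it is an immersion over $C\cap A^\circ=C\setminus\{a_1,a_2,a_3\}$.

Choose linear coordinates $(u,v)$ centered at $a_i$ in which $C$ is parametrized by $a(s)=(s,s\varphi(s))$, with $\varphi(0)=0$. Then $I_\eta=(v',g)$ and $\mathfrak m_a=(u-s,v')$, where
\[
v'=v-\varphi(s)u,\qquad g=(u-s)(u+2s).
\]
The map $\nu$ sends $(s,[\lambda:\mu])$ to the ideal $\mathfrak m_aI_\eta+(\lambda v'-\mu g)$. We study it in two charts.

For $\mu=1$, the quotient algebra has basis $1,u,v$, and in it
\[
u^2=2s^2-(s+\lambda\varphi(s))\,u+\lambda v.
\]
The coefficients in this relation are regular functions on the open subset of the Hilbert scheme where $1,u,v$ is a basis. The last two have independent differentials at $(s,\lambda)=(0,0)$. So $\nu$ is an immersion at this point.

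For $\lambda=1$, the ideal is
\[
\bigl(u^3-3s^2u+2s^3,\ \ v-\mu u^2-(\varphi(s)+\mu s)u+2\mu s^2\bigr).
\]
The ideals $(u^3+b_1u+b_2,\ v-b_3u^2-b_4u-\tfrac23b_1b_3)$ form a chart of $H_3$. In the coordinates $b_1,\dots,b_4$, our map is
\[
(s,\mu)\mapsto\bigl(-3s^2,\ 2s^3,\ \mu,\ \varphi(s)+\mu s\bigr).
\]
Put $w=\mu+\varphi'(0)$. The series $\varphi(s)-\varphi'(0)s$ is a holomorphic function of $s^2$ and $s^3$. So after a change of coordinates on the target, the map becomes $(s^2,s^3,w,sw)$. It is an immersion except at $s=w=0$. Hence $\Lambda$ has exactly one singular point over each $a_i$, and this point is an open Whitney umbrella.\qed

\begin{rmk}
If $C'$ is a general translate of $C$, then $\Lambda_{C'}$ is smooth and deforms along $U$, as predicted by Theorem~\ref{ThmVoisin}. When $C'$ tends to $C$, the limit of $\Lambda_{C'}$ is supported on $\Lambda\cup W_{a_1}\cup W_{a_2}\cup W_{a_3}$. This limit cycle and the three surfaces $W_{a_i}$ all deform along $U$, although $\Lambda$ does not.
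\end{rmk}

\section{A counterexample in the Hilbert square of a \texorpdfstring{$K3$}{K3} surface}\label{SecK3}

\subsection{An automorphism with a non-persistent fixed curve}

We use surfaces of degree $(2,2,2)$ in $(\PP^1)^3$ and their three involutions, a standard source of automorphisms of $K3$ surfaces (see~\cite{Cantat}). In affine coordinates, let $\bar S_t$ be defined by
\[
x^2+y^2+z^2+t\,xy+G(x,y,z)=0,
\]
where $G$ is a general linear combination of the monomials of total degree at least $3$ and of degree at most $2$ in each variable.

The linear system spanned by these monomials and by $x^2+y^2+z^2$ has the origin as its only base point. It restricts to the complete linear system of degree $2$ on every fiber of the three projections $(\PP^1)^3\to(\PP^1)^2$, apart from the three coordinate axes, which are not contained in $\bar S_0$. By Bertini's theorem and a dimension count, $\bar S_0$ is smooth except for a node at the origin, and its three projections to $(\PP^1)^2$ are finite. The same holds for $\bar S_t$ when $t$ is small.

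Blowing up the node gives a smooth family of $K3$ surfaces $S_t$, with exceptional conics $R_t$. The three covering involutions $\iota_1,\iota_2,\iota_3$ act on this family and are antisymplectic. Let $g_t=\iota_3\iota_2\iota_1$.

\begin{lmm}\label{LemmaFixed}
(i) The fixed locus of $g_t^2$ is contained in the union of $R_t$ and a finite set.\\
(ii) $g_0$ is the identity on $R_0$. For $t\neq0$, the automorphism $g_t$ has only finitely many fixed points.
\end{lmm}

\begin{proof}
(i) Let $d=(d_1,d_2,d_3)$ be the multidegree of a curve on $\bar S_t$. As the projections are finite, $\iota_i$ replaces $d_i$ by $2d_j+2d_k-d_i$ and preserves the other two degrees. So $g_t$ acts on multidegrees by the matrix
\[
M=\begin{pmatrix}-1&2&2\\-2&3&6\\-6&10&15\end{pmatrix},
\]
whose eigenvalues are $-1$ and $9\pm4\sqrt5$. If a curve is fixed by $g_t^2$, then $M^2d=d$, so $Md=-d$. This is impossible, since $d$ and $Md$ are nonzero with nonnegative entries.

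(ii) At the node, the linear parts of the three involutions are $x\mapsto -x-ty$, $y\mapsto -y-tx$ and $z\mapsto -z$, each preserving the other two coordinates. Their product is a scalar if and only if $t=0$. Since the conic $R_t$ spans the projectivized tangent space, $g_t$ is the identity on $R_t$ if and only if $t=0$. We conclude by (i).
\end{proof}

\subsection{Proof of Theorem~\ref{ThmK3}}

Let $\Lambda_t\subset S_t^{[2]}$ be the closure of the set of pairs $\{p,g_t(p)\}$ with $g_t(p)\neq p$, and let $\Lambda=\Lambda_0$. Let $E$ be the exceptional divisor of $S_t^{[2]}\to\mathrm{Sym}^2S_t$. Let $h$ be the pullback of a relatively ample class on the family $\mathrm{Sym}^2S_t$.

\emph{Proof of (i).} A blow-up of $S_0$ is a desingularization of $\Lambda$, and a class $x\in H^2(S_0,\C)\subset H^2(S_0^{[2]},\C)$ restricts to it as the pullback of $x+g_0^*x$. Since $g_0^*=g_t^*$ sends $[\sigma_t]$ to $-[\sigma_t]$, the surface $\Lambda$ is Lagrangian and the family lies in $\Hdg(\Lambda)$.

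The limit of the cycles $\Lambda_t$ agrees with $\Lambda$ outside $E$. Its other components lie over the fixed locus of $g_0$ in the diagonal. By Lemma~\ref{LemmaFixed}, the only surface there is the $\PP^1$-bundle $E|_{R_0}$. Hence $[\Lambda]=[\Lambda_t]-k[E|_{R_t}]$ for some integer $k$, and this class is algebraic on $S_t^{[2]}$.

\emph{Proof of (ii).} Suppose that effective cycles $Z_t\subset S_t^{[2]}$ converge to $\Lambda$ along a sequence of nonzero values $t\to0$. We pass to subsequences freely. Since $\Lambda$ is reduced, irreducible and not contained in $E$, the same holds for $Z_t$.

Let $Y_t\subset S_t\times S_t$ be the preimage of the image of $Z_t$ in $\mathrm{Sym}^2S_t$. The cycles $Y_t$ converge to the sum $\Gamma_{g_0}+\Gamma_{g_0^{-1}}$ of the graphs of $g_0$ and $g_0^{-1}$.

We claim that $Y_t$ is reducible. Let $D_t\subset S_t$ be the preimage of a fixed general very ample divisor on $(\PP^1)^3$. It is nef and big. By Lemma~\ref{LemmaFixed}~(i), $D_0$ avoids the fixed locus of $g_0^2$, so the two graphs are disjoint over $D_0$. Choose disjoint neighborhoods of their restrictions to $D_0$.

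For small $t$, the set $Y_t\cap\mathrm{pr}_1^{-1}(D_t)$ lies in the union of these two neighborhoods. It meets both of them, because the graphs are transversal to the fibers of $\mathrm{pr}_1$. So it is disconnected. If $Y_t$ were irreducible, this set would be the support of a nef and big divisor on $Y_t$, hence connected. This proves the claim.

It follows that $Y_t$ has two components, converging to $\Gamma_{g_0}$ and $\Gamma_{g_0^{-1}}$. The first one has degree $1$ over both factors, so it is the graph of a birational self-map of $S_t$, that is, of an automorphism. This automorphism acts on cohomology as $g_t$ does. Automorphisms of a $K3$ surface act faithfully on $H^2$ (see~\cite[Chapter 15]{Huybrechts}), so it is equal to $g_t$. Hence $Z_t=\Lambda_t$.

By Lemma~\ref{LemmaFixed}~(ii), the intersection $\Lambda_t\cap E$ has finite image in $\mathrm{Sym}^2S_t$ for $t\neq 0$. Thus $Z_t\cdot E\cdot h=0$. On the other hand, the image of $\Lambda\cap E$ contains the curve of cycles $2p$ with $p\in R_0$, so $\Lambda\cdot E\cdot h>0$. This contradicts the equality $[Z_t]=[\Lambda]$.\qed

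\begin{rmk}
This argument only concerns the cycle $\Lambda$ itself. We do not know whether a multiple of this particular surface deforms.
\end{rmk}

\end{document}
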